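# Coprime commutators in profinite groups: cardinality, coverings and a uniform measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the set of values of a coprime outer commutator word in a profinite group, and let $D$ be the closed subgroup generated by $X$. We prove that if $D$ is infinite, then $X$ contains a homeomorphic copy of $D$, so $|X|=|D|$. We also describe $D$ when $X$ is covered by fewer than $2^{\aleph_0}$ cosets of countably many subgroups, or by fewer than $2^{\aleph_0}$ procyclic subgroups. These results strengthen the strong conciseness theorems of de las Heras, Pintonello and Shumyatsky and a covering theorem of Acciarri and Shumyatsky. The main tool is a probability measure on $X$ that gives uniformly positive mass to the complement of every closed normal subgroup not containing $D$.

## 1. Introduction

Subgroups of profinite groups are closed, generation is topological, and homomorphisms are continuous. A *power* of $g$ is an element of $\langle g\rangle$. For a set $\pi$ of primes, $g_\pi$ is the $\pi$-part of $g$. We write $\mathfrak c=2^{\aleph_0}$ and work in ZFC. The lower Fitting series is
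$$D_0(G)=G,\qquad D_{k+1}(G)=\gamma_\infty(D_k(G)).$$
Its terms are preserved by epimorphisms and satisfy $D_{k+1}=[D_{k+1},D_k]$.

For subsets $A,B$ of a profinite group, let $A*B$ be the set of commutators $[a,b]$ in which $a$ is a power of an element of $A$, $b$ is a power of an element of $B$, and $a,b$ have coprime orders.

An outer commutator word is either a variable $x$ or a commutator $[u,v]$ of outer commutator words in disjoint variables. Define its set of *coprime values* by
$$G_{x^*}=G,\qquad G_{[u,v]^*}=G_{u^*}*G_{v^*}.$$
For the lower central and derived words these are the $\gamma_n^*$-values and $\delta_k^*$-values introduced by Shumyatsky [14]. The *Strahler number* of a word is given by $s(x)=0$ and
$$s([u,v])=\begin{cases}s(u)+1&\text{if }s(u)=s(v),\\ \max\{s(u),s(v)\}&\text{otherwise.}\end{cases}$$
Thus $s(\gamma_n)=1$ for $n\ge2$, and $s(\delta_k)=k$.

### Previous results

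- The $\gamma_n^*$-values generate $D_1(G)$ for $n\geq 2$, and the $\delta_k^*$-values generate $D_k(G)$ [14].
- Detomi, Morigi and Shumyatsky [8] proved that $|G_{\gamma_2^*}|<\mathfrak c$ implies that $D_1(G)$ is finite. De las Heras, Pintonello and Shumyatsky [5] proved this *strong conciseness* property for all $\gamma_n^*$ and $\delta_k^*$: if there are fewer than $\mathfrak c$ values, they generate a finite subgroup.
- Acciarri and Shumyatsky [3] proved in 2025 that if $G_{\gamma_2^*}$ is covered by countably many procyclic subgroups, then $D_1(G)$ is finite-by-procyclic. For the higher words $\gamma_n^*$ and $\delta_k^*$ they had treated coverings by boundedly many cyclic subgroups in finite groups [1].
- For ordinary outer commutator words, Detomi, Morigi and Shumyatsky [7] proved a general theorem on coverings by countably many cosets. Its hypothesis concerns all values of the word, so it does not apply to coprime values.

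### New results

In the following statements, $G$ is a profinite group, $w$ is any outer commutator word with $k=s(w)\geq1$, and
$$X=G_{w^*},\qquad D=D_k(G).$$
We will see that $X$ generates $D$.

**Theorem A.** *If $D$ is infinite, then $X$ contains a subspace homeomorphic to $D$. In particular, $|X|=|D|$.*

For $\gamma_n^*$ and $\delta_k^*$, the conclusion of [5] is $|X|\ge\mathfrak c$. Theorem A replaces this bound by the exact cardinality, for every $w$.

**Theorem B.** *The set $X$ is covered by fewer than $\mathfrak c$ procyclic subgroups if and only if*

- *$D$ is finite-by-procyclic, when $k=1$;*
- *$D$ is finite, when $k\ge2$.*

For $\delta_k^*$ with $k\geq 2$, this gives the conclusion of [5] with procyclic subgroups in place of single elements. It also extends [3] from $\gamma_2^*$ to every $w^*$, and from countable coverings to coverings of size less than $\mathfrak c$.

**Theorem C.** *Let $H_1,H_2,\dots$ be subgroups of $G$. Suppose that $X$ is covered by fewer than $\mathfrak c$ sets, each a left coset of some $H_i$. Then there are an open normal subgroup $N$ of $G$ and normal subgroups $K_1,\dots,K_n$ of $N$, with $K_i\le H_i$, such that the normal closure of $K_1\cdots K_n$ in $G$ is an open subgroup of $D$.*

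The main theorems of [5] are the case $H_i=1$, with $w=\gamma_n$ or $\delta_k$. Each $K_i$ has finitely many conjugates, all normal in $N$, so the following is immediate.

**Corollary.** *Let $\mathcal C$ be a class of profinite groups closed under isomorphisms, subgroups and products of two normal subgroups. Then $D$ has an open $\mathcal C$-subgroup if and only if $X$ is covered by fewer than $\mathfrak c$ left cosets of countably many $\mathcal C$-subgroups.*

For example, if $X$ is covered by countably many subgroups of finite rank, then $D$ has finite rank. The same holds with "periodic" or "of finite exponent" in place of "of finite rank". For nilpotent or soluble covering subgroups, $D$ is virtually nilpotent or virtually soluble, respectively.

These results rest on the next theorem, which has no finiteness hypothesis. Put $\varepsilon_k=2^{-3k-2}$.

**Theorem D.** *There is a Borel probability measure $\mu$ on $X$ such that $\mu(X\setminus C)\ge\varepsilon_k$ for every normal subgroup $C$ of $G$ that does not contain $D$.*

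We prove the theorems in the order D, C, A, B. The proofs do not use the main theorems of [3], [5], [7] or [8].

## 2. Values common to all words of a given Strahler number

Let $\Lambda=\{(\alpha,\beta)\in\widehat{\mathbb Z}^2:\alpha\beta=0\}$, a compact metrizable space. Then
$$A*B=\{[a^\alpha,b^\beta]:a\in A,\ b\in B,\ (\alpha,\beta)\in\Lambda\}.\tag{1}$$
Indeed, $\alpha\beta=0$ implies that $a^\alpha$ and $b^\beta$ have coprime orders. Conversely, if $a^\alpha$ is a $\pi$-element and $b^\beta$ is a $\pi'$-element, we may multiply $\alpha$ and $\beta$ by the idempotents of $\widehat{\mathbb Z}$ corresponding to $\pi$ and $\pi'$.

The operation $*$ is monotone in both arguments. By (1), it takes closed sets to closed sets, and $f(A*B)=f(A)*f(B)$ for every homomorphism $f$. If $A$ and $B$ are normal subsets, then so is $A*B$. In that case $A*B=B*A$, because $[a,b]=[b^{-1},a^b]$.

Put $Y_0(G)=G$. For $k\ge1$ define
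$$W_{k,0}=G,\qquad W_{k,n+1}=W_{k,n}*Y_{k-1}(G),\qquad Y_k(G)=\bigcap_{n\ge0}W_{k,n}.$$
The $W_{k,n}$ form a descending sequence of closed normal subsets, so $Y_k(G)$ is closed and normal.

**Lemma 2.1.**

1. *If $H\le G$, then $Y_k(H)\subseteq Y_k(G)$. For every homomorphism $f$ we have $f(Y_k(G))=Y_k(f(G))$.*
2. *If $s(w)=k$, then $Y_k(G)\subseteq G_{w^*}\subseteq D_k(G)$.*
3. *Let $k\geq1$ and let $a$ be a power of an element of $Y_{k-1}(G)$. If $a$ normalizes a pronilpotent subgroup $U$ of order coprime to that of $a$, then $[u,a]\in Y_k(G)$ for all $u\in U$.*

*Proof.* (1) This follows by induction from the properties of $*$. We use that continuous maps commute with intersections of descending sequences of compact sets.

(2) We show by induction on $k$ that $s(w)\le k$ implies $Y_k(G)\subseteq G_{w^*}$. If $k=0$, then $w$ is a variable and this is clear. For $k\geq1$, we show by induction on the length of $w$ that $W_{k,n}\subseteq G_{w^*}$ for some $n$. For a variable take $n=0$. If $w=[u,v]$, by symmetry we may assume $s(u)\le k$ and $s(v)\le k-1$. Then $W_{k,n}\subseteq G_{u^*}$ for some $n$, and $Y_{k-1}(G)\subseteq G_{v^*}$. Hence $W_{k,n+1}\subseteq G_{w^*}$.

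The second inclusion follows by induction on the length of $w$. Each $D_j$ is normal, and elements of $D_j$ of coprime orders commute modulo $D_{j+1}$.

(3) This is essentially a lemma of Khukhro and Shumyatsky, used as in [5, Lemma 2.4]. We include a proof. By (1) and closedness, we may assume that $G$ is finite. Put $I=\{[u,a]:u\in U\}$.

We claim that $U=C_U(a)I$, and use induction on the nilpotency class. Since fixed points lift under coprime action, any $u\in U$ has the form $c[v,a]z$ with $c\in C_U(a)$, $v\in U$ and $z\in Z(U)$. By coprime action on the abelian group $Z(U)$, we have $z=c'[t,a]$ with $c'\in C_{Z(U)}(a)$ and $t\in Z(U)$. Thus $u=cc'[vt,a]$, as claimed.

Since $[cy,a]=[y,a]$ for $c\in C_U(a)$, we obtain $I=\{[y,a]:y\in I\}$. By induction, $I\subseteq W_{k,n}$ for all $n$. ∎

By part (2), it suffices to prove Theorems C and D, and the forward implication of Theorem B, with $Y_k(G)$ in place of $X$. We do so below.

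**Lemma 2.2.** *Let $k\geq1$. Suppose that $V=D_k(G)$ is a minimal normal subgroup of $G$ and a finite abelian $p$-group. Then $D_{k-1}(G)$ induces a nontrivial $p'$-group of automorphisms of $V$.*

*Proof.* The induced group is nontrivial because $V=[V,D_{k-1}]$. It is nilpotent because it is a finite quotient of $D_{k-1}/V$. It is normal in $G/C_G(V)$, which acts faithfully and irreducibly on $V$ and so has no nontrivial normal $p$-subgroup. ∎

## 3. The measure

System normalizers and minimal simple groups were also used in [5]; for the latter see also [4, 14]. Here we use them to construct a random element of $Y_k(G)$.

**Lemma 3.1.** *Let $G$ be a finite soluble group and $k\geq0$. There is a random element $x_k\in Y_k(G)$ such that $\Pr(x_k\notin C)\ge2^{-3k-1}$ for every normal subgroup $C$ not containing $D_k(G)$.*

*Proof.* Fix a Sylow basis $(P_p)$ of $G$ and put
$$T_j=\bigcap_pN_{D_j}(P_p\cap D_j).$$
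This is a system normalizer of $D_j$, so it is nilpotent and $D_j=T_jD_{j+1}$ [13, §9.2]. By construction, $T_{j-1}$ normalizes $T_j$.

Choose uniformly random elements $u_j\in T_j$ and uniformly random subsets $\pi_j$ of the set of prime divisors of $|G|$, all independently. Define
$$x_0=u_0,\qquad x_j=\big[(u_j)_{\pi_j},\,(x_{j-1})_{\pi_j'}\big].$$
Applying Lemma 2.1(3) to the Hall $\pi_j$-subgroup of $T_j$ shows inductively that $x_j\in T_j\cap Y_j(G)$.

We prove the bound for $x_j$ by induction on $j$. We may assume that $C$ is maximal among normal subgroups not containing $D_j$. Then $V=D_jC/C$ is a minimal normal subgroup of $G/C$, hence an elementary abelian $p$-group. In particular $D_{j+1}\le C$. So $T_j$ maps onto $V$, and the image $\bar u_j$ is uniform in $V$. This settles $j=0$.

Let $j\ge1$. By Lemma 2.2, $C_G(V)$ does not contain $D_{j-1}$. Hence $x_{j-1}\notin C_G(V)$ with probability at least $2^{-3(j-1)-1}$. Condition on such a value of $x_{j-1}$, and choose a prime $q$ dividing its order modulo $C_G(V)$. By Lemma 2.2, $q\ne p$.

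With probability $1/4$ we have $p\in\pi_j$ and $q\notin\pi_j$. Then $a=(x_{j-1})_{\pi_j'}$ acts nontrivially on $V$, and the image of $x_j$ is $[\bar u_j,a]$. This is nontrivial with conditional probability at least $1/2$. The inductive step therefore loses at most a factor of $8$. ∎

**Lemma 3.2.** *Let $S=S_1\times\dots\times S_m$ be a product of finite nonabelian simple groups, and let $k\geq0$. There are $y_1,y_2\in Y_k(S)$ such that, in each coordinate, at least one of $y_1,y_2$ is nontrivial.*

*Proof.* Let $\rho=(\rho_0,\rho_1,\dots)$ be a sequence of sets of primes in which consecutive terms are disjoint. A *$\rho$-chain* in a finite group consists of abelian $\rho_j$-subgroups $U_j$ and nontrivial elements $a_j\in U_j$ such that, for $j\geq1$, the element $a_{j-1}$ normalizes $U_j$ and $a_j=[u_j,a_{j-1}]$ for some $u_j\in U_j$. Lemma 2.1(3) gives $a_j\in Y_j$.

We claim that every minimal simple group has a $\rho$-chain for one of the two periodic sequences
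$$\{2\},\{2\}',\{2\},\{2\}',\dots\qquad\text{or}\qquad \{2\},\{2,3\}',\{3\},\{2\},\{2,3\}',\{3\},\dots$$
By Thompson's theorem [16], every minimal simple group is among the following, with $p$ prime:
$$\mathrm{PSL}_2(2^p),\quad \mathrm{Sz}(2^p)\ (p\text{ odd}),\quad \mathrm{PSL}_2(p)\ (p>3),\quad \mathrm{PSL}_3(3),\quad \mathrm{PSL}_2(3^p)\ (p\text{ odd}).$$
Each has one conjugacy class of involutions. It therefore suffices to construct one period, beginning and ending at an involution. We use standard facts on subgroups of these groups; see [11, II.8] and [15].

In each of the first four cases there is an element $h$ of odd order which is inverted by an involution $e$, and which normalizes but does not centralize an elementary abelian $2$-subgroup $V$:

- In $\mathrm{PSL}_2(2^p)$ and $\mathrm{Sz}(2^p)$, take $h$ of order $2^p-1$ in a Borel subgroup, and let $V$ be the centre of the Sylow $2$-subgroup of that Borel subgroup.
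- In $\mathrm{PSL}_2(p)$, take $V\langle h\rangle\cong A_4$. The element $h$ of order $3$ lies in a dihedral subgroup of order $p\pm1$.
- In $\mathrm{PSL}_3(3)$, use the subgroup $S_4$ of signed permutation matrices of determinant $1$.

Since $[u,e]=u^{-2}$ for $u\in\langle h\rangle$, we have $h=[u,e]$ for some such $u$. Also, $[v,h]$ is an involution for some $v\in V$. This gives a period of the first sequence.

In $\mathrm{PSL}_2(3^p)$, let $t$ generate the diagonal subgroup. Its order $(3^p-1)/2$ is greater than $1$ and prime to $6$. It is inverted by an involution $e$, so $t=[u,e]$ for some $u\in\langle t\rangle$. It acts fixed-point-freely on the abelian upper unitriangular subgroup $U$, so every element of $U$ has the form $[u,t]$ with $u\in U$. Finally, $U$ contains an element $h$ of order $3$ in $\mathrm{PSL}_2(3)\cong A_4$, and $[v,h]$ is an involution for a suitable $v$ in the four-group of this $A_4$. This gives a period of the second sequence and proves the claim.

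Choose a minimal simple section $A_i/B_i$ of each $S_i$. Partition the indices into sets $J_1,J_2$ according to the sequence used. Taking products of chains gives an element of $Y_k(\prod_{i\in J_r}A_i/B_i)$ that is nontrivial in every coordinate. By Lemma 2.1(1), it lifts to an element $y_r\in Y_k(\prod_{i\in J_r}A_i)\subseteq Y_k(S)$. If $J_r$ is empty, take $y_r=1$. ∎

**Proof of Theorem D.** We construct the measure on $Y_k(G)$, for every $k\geq0$.

First let $G$ be finite. Apply Lemma 3.1 to its largest soluble quotient, and use Lemma 2.1(1) to lift the resulting distribution to a probability measure $\nu$ on $Y_k(G)$.

Consider the normal subgroups $L$ of $D$ for which $D/L$ is nonabelian simple. The quotient of $D$ by their intersection is the direct product of the groups $D/L$. By Lemmas 3.2 and 2.1(1), there are $y_1,y_2\in Y_k(D)\subseteq Y_k(G)$ such that no such $L$ contains both. Let $\mu$ be the distribution that samples from $\nu$ with probability $1/2$, and selects each of $y_1,y_2$ with probability $1/4$.

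It suffices to consider $C$ maximal among normal subgroups not containing $D$. Then $DC/C$ is a minimal normal subgroup. If it is abelian, then $G/C$ is soluble, so the mass outside $C$ is at least $\frac12\cdot2^{-3k-1}=\varepsilon_k$. Otherwise $D\cap C$ lies in one of the subgroups $L$, and the mass outside $C$ is at least $1/4$.

Now let $G$ be profinite. For each open normal subgroup $N$, the measures on $Y_k(G/N)$ with the required property form a nonempty compact set. These sets form an inverse system under pushforward. A point of the inverse limit defines a Borel probability measure on $Y_k(G)$ with the required property for all open normal $C$. Every normal subgroup not containing $D$ lies in an open normal subgroup not containing $D$, so the theorem follows. ∎

**Corollary 3.3.** *The set $Y_k(G)$ generates $D_k(G)$. If $C_1\le C_2\le\cdots$ are normal subgroups whose union contains $Y_k(G)$, then $D_k(G)\le C_n$ for some $n$.*

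*Proof.* The normal subgroup $\langle Y_k(G)\rangle$ has mass $1$, and the mass of $C_n$ tends to $1$. ∎

## 4. Coverings by cosets

The next lemma is an instance of Mycielski's perfect set argument [12]; compare [6, Proposition 2.1].

**Lemma 4.1.** *Let $Z$ be a nonempty profinite space and $f:Z\to G$ a continuous map. Suppose that $f(Z)$ is covered by fewer than $\mathfrak c$ left cosets of subgroups $H_1,H_2,\dots$. Then some nonempty open subset of $Z$ maps into a single left coset of some $H_i$.*

*Proof.* Otherwise each closed set $R_i=\{(z,z'):f(z)H_i=f(z')H_i\}$ is nowhere dense in $Z^2$.

We choose nonempty clopen sets $O_t$, indexed by finite binary strings, such that $O_{t0},O_{t1}\subseteq O_t$ and $O_t\times O_{t'}$ misses $R_1\cup\dots\cup R_n$ whenever $t\ne t'$ have length $n$. To pass to the next level, take two copies of each set and shrink the copies one pair at a time.

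For each infinite binary string, choose a point in the intersection of the corresponding sets. No two of these $\mathfrak c$ points map into a common left coset of any $H_i$, a contradiction. ∎

**Proof of Theorem C.** Replacing $H_i$ by $H_i\cap D$, we may assume $H_i\le D$.

*Step 1: reduction to a countably based group.* Call $(N,K_1,\dots,K_n)$ an *$n$-witness* if it satisfies the conclusion of the theorem, $|G:N|\le n$, and the normal closure of $K_1\cdots K_n$ has index at most $n$ in $D$. Since we may add trivial subgroups $K_i$, the conclusion is equivalent to the existence of an $n$-witness for some $n$.

Witnesses map to witnesses in quotients. If every finite quotient has an $n$-witness, then $G$ has one, by taking the inverse limit of the finite nonempty sets of witnesses. Thus, if $G$ is a counterexample, for each $n$ some finite quotient $G/U_n$ has no $n$-witness. Then $G/\bigcap_nU_n$ is a countably based counterexample.

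We may therefore fix open normal subgroups $N_1\ge N_2\ge\cdots$ forming a base at the identity. Let $K_{ij}$ be the largest normal subgroup of $N_j$ contained in $H_i$. Let $M_n$ be the normal closure in $G$ of all $K_{ij}$ with $i,j\le n$.

*Step 2: $[D,N_r]\le M_r$ for some $r$.* Let $x\in Y_k(G)$ and apply Lemma 4.1 to the map $g\mapsto x^g$. We obtain a conjugate $y$ of $x$ and indices $i,j$ such that $y^h\in yH_i$ for every $h\in N_j$. So $[y,N_j]\le H_i$. This subgroup is normal in $N_j$, and hence lies in $K_{ij}$.

It follows that the ascending normal subgroups $C_G(N_nM_n/M_n)$ cover $Y_k(G)$. Corollary 3.3 gives the claim.

Put $L=M_rD'$, and use bars for images in $G/L$. The group $D/M_r$ is central-by-finite, so $L/M_r$ is finite by Schur's theorem. The group $\bar D$ is abelian and is centralized by $N_r$.

*Step 3: $\bar D$ is a product of finitely many subgroups contained in $Y_k(\bar G)$.* For a prime $q$ and $x\in Y_{k-1}(\bar G)$, put
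$$B(q,x)=\{[u,x_q]:u\in\bar D_{q'}\},$$
where $\bar D_{q'}$ is the Hall $q'$-subgroup. This is a subgroup because $\bar D$ is abelian. It lies in $Y_k(\bar G)$ by Lemma 2.1(3).

There are only finitely many such subgroups. Indeed, $B(q,x)$ is trivial unless $q$ divides $|G:N_r|$, and it depends only on $q$ and the automorphism of $\bar D$ induced by $x_q$.

Their product is normal in $\bar G$. If it is proper in $\bar D$, pass to a quotient in which it is trivial and $\bar D$ becomes a finite minimal normal $p$-subgroup $V$. For every $x\in Y_{k-1}$ and $q\ne p$, the element $x_q$ centralizes $V$. Thus $x$ induces a $p$-element on $V$, which is trivial by Lemma 2.2. Since $Y_{k-1}$ generates $D_{k-1}$, the group $D_{k-1}$ centralizes $V$. This contradicts Lemma 2.2.

*Step 4: some $M_n$ is open in $D$.* Fix one subgroup $B=B(q,x)$. Consider the closed sets $Z\subseteq Y_k(G)$ that are invariant under conjugation by $N_r$ and satisfy $\bar Z=B$. The full preimage of $B$ in $Y_k(G)$ is one such set. By compactness and Zorn's lemma, we may choose a minimal one, $Z$.

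Lemma 4.1 gives $y\in Z$ and indices $i$ and $j\ge r$ such that
$$O:=Z\cap yN_j\subseteq yH_i.$$
The set $O$ is invariant under conjugation by $N_j$. Therefore $K=\langle O^{-1}O\rangle$ is a normal subgroup of $N_j$ contained in $H_i$, and $K\le K_{ij}$.

The set $Z'=Z\setminus\bigcup_{h\in N_r}O^h$ is a proper closed $N_r$-invariant subset of $Z$. By minimality, its image is a proper closed subset of $B$. Since $N_r$ centralizes $B$, every $O^h$ has image $\bar O$. Hence $\bar O$ has nonempty interior in $B$, and so $\bar K$ is an open subgroup of $B$.

Doing this for the finitely many subgroups of Step 3, we find $n\ge r$ such that $M_nL$ is open in $D$. Since $L/M_r$ is finite, $M_n$ is open in $D$.

*Step 5: conclusion.* Let $M$ be the normal closure of $K_{1n}\cdots K_{nn}$. For $i,j\le n$ we have $K_{ij}\cap N_n\le K_{in}$, so $K_{ij}$ has finite image in $G/M$. This image has finitely many conjugates, all normal in the image of $N_j$. Its normal closure is therefore finite.

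Hence $M_n/M$ is finite, and $M$ is open in $D$. Take $N=N_n$ and $K_i=K_{in}$. ∎

## 5. The cardinality of the set of values

The *weight* of a space is the least cardinality of a base. A compact Hausdorff space is *dyadic* if it is a continuous image of a Cantor cube $\{0,1\}^\kappa$. We use two published results.

- An infinite profinite group of weight $\kappa$ is homeomorphic to $\{0,1\}^\kappa$ [10, Theorem 9.15].
- A dyadic space of infinite weight $\kappa$ contains a copy of $\{0,1\}^\kappa$ if and only if it is not a countable union of closed subsets of weight less than $\kappa$. This is due to Efimov [9] and, independently, Gerlits.

**Proof of Theorem A.** Let $\kappa$ be the weight of $D$. If $w$ has $m$ variables, then (1) shows that $X$ is a continuous image of $G^m\times\Lambda^{m-1}$. Thus $X$ is dyadic. Its weight is at most $\kappa$, since $X\subseteq D$.

It suffices to show that $X$ is not a countable union of closed sets $F_i$ of weight less than $\kappa$; this also shows that $X$ has weight exactly $\kappa$. Suppose that it is such a union.

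If $\kappa=\aleph_0$, then each $F_i$ is finite. Theorem C with $H_i=1$ shows that $D$ is finite, a contradiction.

If $\kappa>\aleph_0$, put $H_i=\langle F_i\rangle$. Let $\lambda_i<\kappa$ be an infinite bound for the weight of $F_i$. Then $F_i$ has at most $\lambda_i$ clopen subsets. A homomorphism from $H_i$ to a finite group is determined by its restriction to $F_i$, so $H_i$ has weight at most $\lambda_i$.

By Theorem C, $D$ is a continuous image of the product of a finite set and finitely many groups of weight less than $\kappa$. Continuous surjections of compact Hausdorff spaces do not increase weight. Hence $D$ has weight less than $\kappa$, a contradiction. ∎

## 6. Coverings by procyclic subgroups

We need a quantitative version of an observation in [1, §2].

**Lemma 6.1.** *Let $Q\le\mathrm{GL}(V)$ be a finite group, where $V$ is finite-dimensional over a field whose characteristic does not divide $|Q|$. If $\dim[V,Q]\ge2$, then at least a quarter of the elements $g\in Q$ satisfy $\dim[V,g]\ge2$.*

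*Proof.* The assertion is clear unless some $h\in Q$ has $[V,h]$ equal to a line $\ell$. In that case $Q_0=\{g:[V,g]\le\ell\}$ is a proper subgroup of $Q$.

Let $g\notin Q_0$, and suppose that both $g-1$ and $gh^{-1}-1$ have rank at most one. Then $g-1$ and $h-1$ are rank-one maps with different images, and their difference has rank at most one. So they have the same kernel. Consequently $C_V(\langle g,h\rangle)$ has codimension one, while $[V,\langle g,h\rangle]$ has dimension two. This contradicts Maschke's theorem.

Thus, for every $g\notin Q_0$, one of $g$ and $gh^{-1}$ has the required property. There are therefore at least $|Q\setminus Q_0|/2\ge|Q|/4$ such elements. ∎

We also use the following elementary fact:
$$\text{if }g\ne1\text{ is semisimple and }\det g=1,\text{ then }\dim[V,g]\ge2.\tag{2}$$

**Proof of Theorem B.** A finite-by-procyclic profinite group is a countable union of procyclic subgroups [2, Proposition 2.12]. This proves the reverse implication. Suppose now that $Y=Y_k(G)$ is covered by fewer than $\mathfrak c$ procyclic subgroups.

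*Step 1: reduction to a countable covering.* By an inverse limit argument, $D$ is finite-by-procyclic if and only if, for some $n$, its image in every finite quotient of $G$ has a normal subgroup of order at most $n$ with cyclic quotient. Similarly, $D$ is finite if and only if these images have bounded order. As in the proof of Theorem C, we may therefore assume that $G$ is countably based.

We use the Cantor–Bendixson argument for open graphs. Remove from $Y$ all relatively open subsets that can be covered by countably many procyclic subgroups. The removed set also has such a covering, since $Y$ is countably based. Suppose that the closed remainder $Z$ is nonempty. Then no nonempty relatively open subset of $Z$ lies in a procyclic subgroup.

If every pair of elements of a set generates a procyclic group, then so does the whole set. Indeed, in any finite quotient the elements commute, and the subgroups generated by their $p$-parts form a chain. Hence every nonempty open subset of $Z$ contains a pair generating a non-procyclic group. This property of a pair is open, since it is detected in a finite quotient.

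So each nonempty clopen subset of $Z$ has two nonempty clopen subsets such that every pair, one element from each, generates a non-procyclic group. Iterating gives $\mathfrak c$ elements of $Y$, no two of which lie in a common procyclic subgroup. This is a contradiction.

Thus $Y$ is covered by countably many procyclic subgroups. This property passes to quotients. By Lemma 2.1(3) and Baire's theorem, the following holds in every quotient of $G$.

> $(\dagger)$ If $U$ is an abelian normal subgroup and $a$ is a power of an element of $Y_{k-1}$, of order coprime to that of $U$, then $[U,a]$ is virtually procyclic.

By Theorem C, $D$ has an open $G$-invariant subgroup $M$ which is a product of finitely many procyclic normal subgroups of an open normal subgroup $N$ of $G$. By Fitting's theorem, $M$ is nilpotent. Put
$$A=M/M',\qquad E=D_{k-1}(G),\qquad d=\begin{cases}2&\text{if }k=1,\\1&\text{if }k\geq2.\end{cases}$$
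Each Sylow subgroup $A_p$ is a finitely generated $\mathbb Z_p$-module. Note that $E\le G'$ when $k\geq2$.

*Step 2: each $A_p$ has torsion-free rank less than $d$.* Otherwise we may pass to a quotient in which $M\cong\mathbb Z_p^r$ with $r\ge d$. The space $V=\mathbb Q_p\otimes_{\mathbb Z_p}M$ is spanned by $N$-invariant lines. Every element of $G$ therefore has a positive integer power that is diagonalizable on $V$, and so acts semisimply.

Let $x\in Y$. Baire's theorem, applied to the preimages of the covering subgroups under $g\mapsto x^g$, gives a conjugate $y$ of $x$ and an open subgroup $U$ such that all $U$-conjugates of $y$ lie in one procyclic subgroup. Hence $[u,y,y]=1$ for $u\in M\cap U$. So $y$ is both unipotent and semisimple on $V$, and therefore $y$ and $x$ act trivially. Since $Y$ generates $D$, we obtain $M\le Z(D)$.

By Schur's theorem, $D'$ is finite. The elements of finite order in $D$ thus form a characteristic subgroup, which is finite because it meets $M$ trivially. After factoring it out, we have $D\cong\mathbb Z_p^r$.

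The group $E$ induces a pronilpotent subgroup of $\mathrm{GL}_r(\mathbb Z_p)$. Write it as $P\times Q$, where $P$ is pro-$p$ and $Q$ is a finite $p'$-group. Since $D=[D,E]$, the pro-$p$ group $W=D/[D,Q]$ satisfies $W=[W,P]$, and so is trivial. Thus $[V,Q]=V$.

We claim that some $x\in Y_{k-1}$ satisfies $\dim[V,x_{p'}]\ge2$. For $k=1$, this follows from Lemma 6.1, since $Y_0=G$. For $k\geq2$, the set $Y_{k-1}$ generates $E$ and $Q\neq1$, so some $x_{p'}$ acts nontrivially. It has determinant one because $E\le G'$, and (2) applies. In either case $[D,x_{p'}]$ is not virtually procyclic, contrary to $(\dagger)$.

*Step 3: $\dim_{\mathbb F_p}A_p/A_p^p<d$ for all but finitely many $p$.* Otherwise we may pass to a quotient in which
$$M=\prod_{p\in\sigma}V_p,$$
where $\sigma$ is infinite, each $V_p$ is a finite elementary abelian $p$-group of dimension at least $d$, and no $p\in\sigma$ divides $|G:N|\,|D:M|$. Since $N$ acts diagonally on $V_p$, the group $G$ induces a $p'$-group on $V_p$.

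We have $[V_p,E]=V_p$. Indeed, modulo $[V_p,E]$, the group $V_p$ is a central Sylow subgroup of $D$, and hence a direct factor with a characteristic complement. Thus $V_p/[V_p,E]$ is a quotient of $D$ on which $E$ acts trivially. It is trivial because $D=[D,E]$.

Choose $x\in Y_{k-1}$ at random. For $k=1$ use Haar measure. For $k\geq2$ use the measure on $Y_{k-1}$ constructed in Theorem D. By Lemma 6.1 in the first case, and by Theorem D and (2) in the second,
$$\Pr(\dim[V_p,x]\ge2)\ge\varepsilon_{k-1}\qquad\text{for every }p\in\sigma.$$
Independently choose a set $\pi$ of primes, including each prime independently with probability $1/2$.

We have $[V_p,x]=\sum_{q\ne p}[V_p,x_q]$. If this space has dimension at least two, then one or two of the summands already span a space of dimension at least two. With probability at least $1/8$, the corresponding primes $q$ lie outside $\pi$ and $p$ lies in $\pi$. Hence, for every $p\in\sigma$, the event
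$$p\in\pi\quad\text{and}\quad\dim[V_p,x_{\pi'}]\ge2$$
has probability at least $\varepsilon_{k-1}/8$.

By the reverse Fatou lemma, some pair $(x,\pi)$ belongs to infinitely many of these events. For this pair, $[M_\pi,x_{\pi'}]$ has infinitely many noncyclic Sylow subgroups. This contradicts $(\dagger)$.

*Step 4: conclusion.* If $k\ge2$, Steps 2 and 3 show that $M/M'$ is finite. Since $M$ is nilpotent, $M$ is finite, and so is $D$.

Let $k=1$. By Step 3, all but finitely many Sylow subgroups $M_p$ are procyclic. For each remaining prime, Step 2 shows that the exterior square of the $\mathbb Z_p$-module $A_p$ is finite. So $M_p'/\gamma_3(M_p)$ is finite. Since $M_p$ is finitely generated and nilpotent, $M_p'$ is finite, and $M_p$ is virtually procyclic. Hence $D$ is virtually procyclic.

Choose an open procyclic subgroup $K$ of $D$ that is normal in $G$. Its automorphism group is abelian, so $D\le G'$ centralizes $K$. By Schur's theorem, $D'$ is finite. Finally, the abelian virtually procyclic group $D/D'$ is finite-by-procyclic: almost all its Sylow subgroups are procyclic, and each of the others is the direct product of a finite group and a procyclic group. Therefore $D$ is finite-by-procyclic. ∎

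## 7. Examples

1. In $\mathbb Z_3\rtimes C_2$, with $C_2$ acting by inversion, $D_1=\mathbb Z_3$ is infinite and procyclic. So the distinction between $k=1$ and $k\ge2$ in Theorem B is necessary.

2. Let $G=\mathbb Z_3^3\rtimes V$, where $V$ is the group of diagonal sign matrices of determinant one. Then $D_1(G)=\mathbb Z_3^3$, while all coprime commutators lie in the three coordinate planes. So in Theorem C no single $H_i$ need contain an open subgroup of $D$.

3. Let $G=\prod_i(C_{p_i}\rtimes C_{q_i})$ be an infinite product of nonabelian groups, with all the primes distinct. The commutators of a $p$-element with a $q$-element, for $p\ne q$, form the countable closed normal set $\bigcup_iC_{p_i}$. This set generates the infinite group $D_1(G)$. So Theorems A, C and D fail for general closed normal generating sets of coprime commutators.

## References

1. C. Acciarri and P. Shumyatsky, *On finite groups in which coprime commutators are covered by few cyclic subgroups*, arXiv:1311.6148.
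2. C. Acciarri and P. Shumyatsky, *Commutators and commutator subgroups in profinite groups*, arXiv:1408.5034.
3. C. Acciarri and P. Shumyatsky, *Coprime commutators in profinite groups*, arXiv:2510.03754.
4. R. Bastos and C. Monetta, *Coprime commutators in finite groups*, arXiv:1811.10025.
5. I. de las Heras, M. Pintonello and P. Shumyatsky, *Strong conciseness of coprime commutators in profinite groups*, arXiv:2303.08623.
6. E. Detomi, B. Klopsch and P. Shumyatsky, *Strong conciseness in profinite groups*, arXiv:1907.01344.
7. E. Detomi, M. Morigi and P. Shumyatsky, *On profinite groups with commutators covered by countably many cosets*, J. Algebra 508 (2018), 431–444.
8. E. Detomi, M. Morigi and P. Shumyatsky, *Strong conciseness of coprime and anti-coprime commutators*, arXiv:2103.04061.
9. B. A. Efimov, *Mappings and imbeddings of dyadic spaces*, Math. USSR-Sb. 32 (1977), no. 1.
10. E. Hewitt and K. A. Ross, *Abstract Harmonic Analysis I*, Springer, 1963.
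11. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
12. J. Mycielski, *Independent sets in topological algebras*, Fund. Math. 55 (1964), 139–147.
13. D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.
14. P. Shumyatsky, *Commutators of elements of coprime orders in finite groups*, arXiv:1208.3177.
15. M. Suzuki, *On a class of doubly transitive groups*, Ann. of Math. 75 (1962), 105–145.
16. J. G. Thompson, *Nonsolvable finite groups all of whose local subgroups are solvable*, Bull. Amer. Math. Soc. 74 (1968), 383–437.
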